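\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1 step.}}

\begin{document}

\title[1d SDE in a time dependent Brownian potential]{1d SDE in a time dependent Brownian potential with hierarchical dynamics. Diffusive trapping and quadratic response}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the long time behavior of a one-dimensional diffusion in a stationary, time dependent Gaussian potential. At each time the potential is a Brownian motion smoothed at unit scale. Its components of size $r$ are renewed after a time comparable to $r^2$, the renewal times being rounded to a geometric sequence of large ratio. We prove that the displacement is of exact order $\sqrt t$, and that a small force $F$ produces a mean speed of exact order $F^2$. These are the two laws predicted for a passive particle on an Edwards--Wilkinson interface. We obtain the corresponding exponents for every Hurst index $\alpha\in(0,1)$ and every dynamic exponent $z>2-\alpha$. The Edwards--Wilkinson dynamics itself is not covered.
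\end{abstract}

\maketitle

\section{Introduction}

Let $(Y_t)_{t\ge0}$ be a random family of real functions on the line and let $F\ge0$ be a constant force. Our subject is the long time behavior of the solution of
\begin{equation}\label{eq:sde}
\ud X_t=\bigl(F+\partial_xY_t(X_t)\bigr)\ud t+\ud B_t,\qquad X_0=0,
\end{equation}
where $B$ is a Brownian motion independent of $Y$.

When $Y$ is a Brownian motion in space and does not move, $X$ is Brox's diffusion \cite{Brox}. It is trapped by the landscape and, for $F=0$, travels a distance of order $\log^2t$. When $Y$ is rough and depends on time, Delarue and Diel \cite{DD} gave a meaning to \eqref{eq:sde} by rough paths. Diffusions in time dependent random potentials were one of their two motivations, and they left the long time behavior open.

The test case is the stationary solution of the additive stochastic heat equation, or Edwards--Wilkinson interface. It is Brownian in space, and its profile at scale $r$ is renewed after a time $r^2$. The predictions for this case have been conflicting. Bohr and Pikovsky \cite{BP} found a displacement $\sqrt{t\log t}$, and Gopalakrishnan \cite{Gop} proposed $t^{2/3}$ at weak coupling. Huveneers \cite{Huv} argued, with numerical support, that trapping always prevails: up to possible logarithms,
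\begin{equation}\label{eq:prediction}
\E[X_t^2]\approx t\quad\text{if }F=0,\qquad\qquad \E[X_t]\approx F^2t\quad\text{if }t\gg F^{-4}.
\end{equation}
The particle would thus be diffusive and yet have zero mobility, against the Einstein relation.

Rigorous results are far from \eqref{eq:prediction}. For the walk on the symmetric exclusion process, which is the lattice analogue, a law of large numbers is proved in \cite{HKT} and strict monotonicity of the speed in \cite{CKR}. A polynomial lower bound on the fluctuations, for weak coupling and fast enough mixing, is given in \cite{BHKT}. The closest result is due to Huveneers and Simenhaus \cite{HS}. They prove a diffusive limit after removing all the dynamical noise, so that the potential solves the deterministic heat equation and gets smoother with time.

In the current paper, we prove both laws in \eqref{eq:prediction}, without logarithms, for a potential that is stationary in time and has active fluctuations at all scales above $1$. It is Brownian at large scales, and the lifetime $\tau(r)$ of its components of size $r$ is within a constant factor of $r^2$. The simplification is that $\tau$ is a step function, with steps of large but fixed ratio. We know of no earlier proof of either law for a stationary potential that is Brownian in space.

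The exponents are easy to guess. If $Y$ has Hurst index $\alpha$ and dynamic exponent $z$, its components of size $r$ exert a force $r^{\alpha-1}$ during a time $r^z$. Acting alone, they would carry the particle much farther than $r$ when $z>2-\alpha$, so the particle should be caught by them and follow them. The trouble is that the finer components exert much stronger forces. They might screen the coarse ones, or shake the particle out of its trap. For static potentials and for incompressible drifts, such effects are controlled through an explicit invariant measure. None is known here.

We rely instead on order preservation and on the reflection symmetry of the law. The main estimate, Proposition \ref{prop:response}, says that a force $\delta$ produces a mean speed at least $c\delta^{1+\varepsilon}$, with a constant that does not depend on the number of finer scales. Its proof compares the small force with a Cameron--Martin shift placed at the current position of the particle. Together with a martingale bound, it transfers trapping from one scale to the next.

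Several ingredients are borrowed. Homogenizing infinitely many separated scales one after the other goes back to Owhadi \cite{Owh} and Ben Arous and Owhadi \cite{BO} for static potentials, and is used by Armstrong and Vicol \cite{AV} for incompressible flows. Confinement by places where the force keeps its sign appears in \cite{HS}. Section \ref{se:force} follows the renormalization schemes of \cite{BHT,HKT}. Creating a gap between two ordered particles by a local modification is in the spirit of \cite{CKR}.

We do not reach the lifetime $\tau(r)=r^2$, and \eqref{eq:prediction} remains open for the Edwards--Wilkinson interface. Remark \ref{rem:gap} says where the argument stops. We also obtain orders of magnitude only, and no limit law.

Section \ref{se:main} contains the model, the main theorem and the property that we propagate across scales. Section \ref{se:walls} bounds the fluctuations at one scale and Section \ref{se:response} bounds the response. The induction is closed in Section \ref{se:induction}, and the theorem is proved in Section \ref{se:proof}. Two Gaussian estimates are left to the appendix.

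\section{General Strategy and Main Results}\label{se:main}

\subsection{The potential}
Fix $\alpha\in(0,1)$, $z>2-\alpha$ and $\lambda>0$. Fix also two smooth, nonnegative, nonzero functions $\chi$ and $\Psi$, supported in $[0,1]$ and $[-\frac12,\frac12]$ respectively. For $M\ge2$, let
\[
\tau(r):=M^{zk}\quad\text{for }M^k\le r<M^{k+1},\ k\ge0,
\]
so that $M^{-z}r^z<\tau(r)\le r^z$. Let $\xi$ be a white noise on $\R\times\R\times[1,\infty)$ with control measure $\ud s\ud y\ud r/r$. For $1\le R\le R'\le\infty$, set
\begin{equation}\label{eq:u}
u_{R,R'}(t,x):=\int_{R\le r<R'}\frac{r^{\alpha-1}}{\sqrt{r\tau(r)}}\,\chi\Bigl(\frac{t-s}{\tau(r)}\Bigr)\Psi'\Bigl(\frac{x-y}{r}\Bigr)\,\xi(\mathrm ds,\mathrm dy,\mathrm dr).
\end{equation}
These are smooth stationary Gaussian fields. The potential is
\[
Y_t(x):=\lambda\int_0^xu_{1,\infty}(t,y)\ud y.
\]
The spectral density of $\partial_xY_t$ at frequency $\nu$ is a constant times
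$|\nu|^{1-2\alpha}\int_{|\nu|}^\infty\rho^{2\alpha}|\widehat\Psi(\rho)|^2\ud\rho$.
Hence $Y_t$ is a fractional Brownian motion of index $\alpha$ smoothed at unit scale, and its law depends neither on $t$ nor on $\tau$. Thanks to the smoothing, \eqref{eq:sde} is a classical SDE. Below, $\P$ is the joint law of the potential and the particle.

\subsection{Main statement}
Let
\[
\beta:=\frac{z-1}{1-\alpha},\qquad\gamma:=\min\Bigl(\frac12,1-\alpha\Bigr).
\]
The assumption $z>2-\alpha$ means exactly that $\beta>1$.

\begin{theorem}\label{thm:main}
There is $M_0=M_0(\alpha,z,\chi,\Psi,\lambda)$ such that, for every $M\ge M_0$, the following holds for some constants $c,C>0$.

$(i)$ If $F=0$, then, for all $t\ge1$ and $A\ge1$,
\[
\P\Bigl(\sup_{s\le t}|X_s|\ge At^{1/z}\Bigr)\le Ce^{-cA^\gamma}.
\]
Moreover, $\liminf_{t\to\infty}\P(X_t\ge At^{1/z})>0$ for every $A\ge1$.

$(ii)$ If $0<F\le\lambda$ and $t\ge CF^{-z/(1-\alpha)}$, then
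\[
cF^\beta t\le\E[X_t]\le CF^\beta t.
\]
\end{theorem}

For $\alpha=\frac12$ and $z=2$, we have $\beta=2$ and $z/(1-\alpha)=4$, which gives \eqref{eq:prediction}. In all cases the mobility vanishes. By varying $\alpha$ and $z$, every displacement exponent in $(0,1)$ is obtained. The constants $c$ and $C$ depend on all the parameters, including $M$.

\subsection{A monotone flow}
We need to start the equation from all space-time points at once, with thermal noises that are independent at distant places. Let $q$ be smooth, even, positive definite and supported in $[-1,1]$, with $q(0)=1$. Let $W(t,x)$ be a centered Gaussian field, independent of $\xi$, with covariance $(s\wedge t)q(x-y)$.

By \cite[Theorem 4.6.5]{Kun}, the equation $\ud X_t=W(\mathrm dt,X_t)$ generates a flow $(\Xi_t)_{t\ge0}$ of increasing smooth diffeomorphisms of $\R$, which is jointly continuous together with its space derivatives. Let $b(t,x)$ be smooth in $x$ and piecewise smooth in $t$. A \emph{trajectory} with drift $b$ is a path
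\begin{equation}\label{eq:ode}
X_t=\Xi_t(V_t),\qquad\text{where}\qquad\dot V_t=\frac{b(t,\Xi_t(V_t))}{\partial_x\Xi_t(V_t)}.
\end{equation}
For adapted $b$, the It\^o--Wentzell formula gives $\ud X_t=b(t,X_t)\ud t+W(\mathrm dt,X_t)$. Conditionally on $\xi$, the last term is the differential of a standard Brownian motion. We may therefore realize the solution of \eqref{eq:sde} as a trajectory. We use three elementary properties.

\smallskip\noindent\emph{Comparison.} Let $X$ and $X'$ have drifts $b$ and $b'$, with $b\ge b'$ in a neighborhood of the graph of one of them. If $X\ge X'$ initially, then $X\ge X'$ afterwards. This is the comparison principle for the scalar ODE \eqref{eq:ode}.

\smallskip\noindent\emph{Locality.} The pieces of trajectories contained in a space-time box are determined by $b$ and by the increments of $W$ at the same times, in any spatial neighborhood of the box.

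\smallskip\noindent\emph{Invariance.} The joint law of the fields $u_{R,R'}$ and of the increments of $W$ is invariant under translations. It is also invariant under the mirror map $f(t,x)\mapsto-f(t,-x)$, since the covariances are even in space.

\smallskip
Trajectories are at first defined up to a possible explosion time. The walls of Section \ref{se:walls} exclude explosion whenever we follow a trajectory globally.

\subsection{Change of scale}
Let $k\ge0$ and $a_k:=\lambda M^{-(1-\alpha)k}$. A \emph{trajectory of level $k$ with force $f$} is a path $x_t=M^{-k}X_{M^{zk}t}$, where $X$ is a trajectory with drift
\[
\lambda u_{1,M^k}(t,x)+a_kf(M^{-zk}t,M^{-k}x).
\]
The force is thus added to the \emph{fine medium} $(u_{1,M^k},W)$. The coarser components become
\[
g_{R,R'}(t,x):=M^{(1-\alpha)k}u_{RM^k,R'M^k}(M^{zk}t,M^kx),\qquad g:=g_{1,M}.
\]
The field $g_{R,R'}$ is given by \eqref{eq:u} with a rescaled white noise, so its law does not depend on $k$. The solution of \eqref{eq:sde} has force $g_{1,\infty}+F/a_k$ at level $k$. A trajectory of level $k+1$ with constant force $K$ is, after rescaling, a trajectory of level $k$ with force $g+KM^{\alpha-1}$.

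Once a level is fixed, we work in its units. Fields $g_{R,R'}$ with disjoint ranges of $r$ are independent of each other and of the fine medium. The spatial range of dependence is at most $1$ for the fine medium and at most $R'$ for $g_{R,R'}$. Let $\F_t$ be generated by $\xi$ and $W$ up to time $t$. Since $\chi$ is supported in $[0,1]$, all the fields are adapted, and
\begin{equation}\label{eq:indep}
\text{the fine medium and $g_{1,M^{l+1}}$ after time $t+M^{zl}$ are independent of $\F_t$.}
\end{equation}
Here and below, only the increments of $W$ are considered.

\subsection{The property to be propagated}
For $K,h\ge1$, let $Q_h:=[0,1]\times[-h-2,h+2]$. Let $\G_k(K,h)$ be the event that every trajectory of level $k$ with constant force $K$ satisfies
\begin{equation}\label{eq:G}
x_t-x_s\ge4h(t-s)-1
\end{equation}
whenever its graph over $[s,t]$ lies in $Q_h$. This event depends only on the fine medium near $Q_h$, and $\G_k(K,h)\subset\G_k(K,1)$. It says that the fine medium does not screen the force $K$.

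\begin{lemma}\label{lem:push}
Suppose that $\G_k(K,h)$ occurs and that $f\ge K$ on $Q_h$. Let $x$ be a trajectory with force $f$.

$(a)$ If $[y,y+2]\subset[-h,h]$, then $x$ does not go from $y+2$ down to $y$ during $[0,1]$.

$(b)$ If $x_0\ge-h+2$, then $x_1>h-2$.
\end{lemma}

\begin{proof}
Suppose that $x$ stays in $[-h,h]$ during $[s,t]\subset[0,1]$, and let $x'$ start from $(s,x_s)$ with constant force $K$. By comparison, $x'\le x\le h$. By \eqref{eq:G}, $x'$ cannot reach $-h-2$. So $x'$ stays in $Q_h$ and satisfies \eqref{eq:G}, hence so does $x$.

A downcrossing of $[y,y+2]$ would contradict this, which proves $(a)$. In the setting of $(b)$, $x$ stays above $-h$ by $(a)$. Since $4h-1>2h$, it cannot also stay below $h$. Once at or above $h$, it remains above $h-2$ by $(a)$.
\end{proof}

\begin{lemma}\label{lem:base}
For every $h\ge1$, $\P(\G_0(K,h))\to1$ as $K\to\infty$. This probability does not depend on $M$.
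\end{lemma}

\begin{proof}
At level $0$ the drift is $\lambda K$. Let $I$ be a random compact interval containing $\Xi_t^{-1}([-h-2,h+2])$ for all $t\in[0,1]$. By continuity, there is a finite random variable $A$ such that, on $[0,1]\times I$,
\[
A^{-1}\le\partial_x\Xi_t\le A,\qquad|\Xi_t(y)-\Xi_s(y)|\le1+A|t-s|.
\]
By \eqref{eq:ode}, a piece of trajectory contained in $Q_h$ satisfies $X_t-X_s\ge(\lambda KA^{-2}-A)(t-s)-1$. Thus $\G_0(K,h)$ occurs once $\lambda K\ge A^2(A+4h)$.
\end{proof}

We will choose $K_0,K_1,h\ge1$ and $\varepsilon_0\in(0,\frac12)$, independently of $M$, and consider the property
\begin{equation}\tag{$H_k$}
\P\bigl(\G_k(K_0,1)\bigr)\ge\tfrac12,\qquad\P\bigl(\G_k(K_1,h)\bigr)\ge1-\varepsilon_0.
\end{equation}

\begin{proposition}\label{prop:induction}
If $M$ is large enough, then $(H_k)$ holds for every $k\ge0$.
\end{proposition}

\emph{In Sections \ref{se:walls} to \ref{se:induction}, no constant depends on $k$ or on $M$.}

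\section{Walls and Fluctuations at a Given Scale}\label{se:walls}

By Lemma \ref{lem:base}, we fix $K_0\ge1$ such that $\P(\G_0(K_0,1))\ge\frac12$. In this section, $k$ is any level at which $\P(\G_k(K_0,1))\ge\frac12$. The constants depend only on $K_0$, $\alpha$, $\chi$ and $\Psi$, and on the order of the moment when there is one. For an integer $i\ge0$, we call $[i,i+1]$ the \emph{slot} $i$, and we set
\[
\omega_i(x):=\sup_{t\in[i,i+1]}|x_t-x_i|.
\]

\subsection{Walls}
Let $G=g_{1,R'}$, with $M\le R'\le\infty$. An integer $w$ is a \emph{left wall} for $G$ in slot $i$ if the translate of $\G_k(K_0,1)$ by $(i,w)$ occurs and $G\ge K_0+3$ on $(i,w)+Q_1$. By Lemma \ref{lem:push}, no trajectory with force at least $G-3$ then goes from $w+1$ down to $w-1$ during the slot. \emph{Right walls} are the mirror images of left walls.

\begin{lemma}\label{lem:walls}
For integers $j$ and $n\ge1$, the probability that $[j,j+n]$ contains no left wall in a given slot is at most $Ce^{-cn^\gamma}$. The same holds for right walls.
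\end{lemma}

\begin{proof}
We may assume that the slot is $[0,1]$, that $j=0$ and that $n\ge4$. Let $R:=\lceil\sqrt n\rceil$ and write
\[
G=g_{1,2}+g_{2,R\wedge R'}+g_{R\wedge R',R'}.
\]
By Lemma \ref{lem:gauss}$(a)$, the last term is at least $-1$ on $[0,1]\times[-3,n+3]$, except with probability $Cn\exp(-cn^{1-\alpha})$. By the same lemma, there is a constant $A$ such that $g_{2,R\wedge R'}\ge-A$ on $Q_1$ with probability at least $\frac12$.

For each multiple $w$ of $R+10$ in $[0,n]$, consider the event that the translate of $\G_k(K_0,1)$ by $(0,w)$ occurs and that, on $(0,w)+Q_1$,
\[
g_{2,R\wedge R'}\ge-A,\qquad g_{1,2}\ge K_0+A+4.
\]
The three conditions are independent. By Lemma \ref{lem:gauss}$(b)$, the event has probability at least some constant $p>0$. For different $w$ these events are independent, so all of them fail with probability at most $(1-p)^{n/(R+10)}$. The result follows.
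\end{proof}

Let $x$ have a force between $G-3$ and $G+3$, and let $j=\lfloor x_i\rfloor$. If, in slot $i$, there is a left wall in $[j-1-n,j-1]$ and a right wall in $[j+2,j+2+n]$, then
\begin{equation}\label{eq:osc}
\omega_i(x)\le n+3.
\end{equation}
In particular $x$ does not explode, and this remains true if the force is modified on a compact set.

Suppose further that $x_0=0$. In the first slot $i\le t$ where \eqref{eq:osc} fails, we have $|x_i|\le t(n+3)$. A union bound over $i$ and $j$ gives, for $t,n\ge1$,
\begin{equation}\label{eq:crude}
\P\Bigl(\max_{i\le t}\omega_i(x)>n+3\Bigr)\le Ct^2n\,e^{-cn^\gamma}.
\end{equation}

\subsection{Admissible trajectories}
For the rest of the section, $G=g$. A trajectory is \emph{admissible} if it starts at an integer time $i_0\ge0$ from an $\F_{i_0-1}$-measurable point, and its force is $g+f(t)$, where $f$ is deterministic, constant on each slot and bounded by $3$ in absolute value.

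The position of such a trajectory is correlated with the environment it is about to meet. The next two lemmas show that this has a bounded effect, uniformly in time.

\begin{lemma}\label{lem:adm}
If $x$ is admissible, then $\P(\omega_i(x)>y)\le Ce^{-cy^\gamma}$ for all $i\ge i_0$ and $y\ge1$.
\end{lemma}

\begin{proof}
Let $p_i(y):=\P(\omega_i(x)>y)$. By \eqref{eq:indep}, the walls of slot $i$ are independent of $\F_{i-1}$. The claim for $i=i_0$ thus follows from Lemma \ref{lem:walls} and \eqref{eq:osc}.

Let $i>i_0$. On $\{\omega_{i-1}(x)\le2y\}$, the integer $\lfloor x_i\rfloor$ lies in a set of at most $4y+2$ integers determined by $x_{i-1}$, which is $\F_{i-1}$-measurable. Hence
\[
p_i(y)\le Cy\,e^{-cy^\gamma}+p_{i-1}(2y).
\]
Iterating down to $i_0$ gives $p_i(y)\le C\sum_{l\ge0}2^ly\exp(-c(2^ly)^\gamma)$, which is enough.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $j\le n$ be integers. Let $x$ and $x'$ be admissible, both defined at time $j$, with the same force on $[j,n]$. Then, for $p\ge1$,
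\[
\bigl\|\E\bigl[|x_n-x_n'|\,\big|\,\F_j\bigr]\bigr\|_p\le C_p\bigl(1+\|x_j-x_j'\|_{2p}\bigr).
\]
\end{lemma}

\begin{proof}
Let $\Phi$ be the flow of the common force, and let $\rho_i:=i-j+1$. Let $N$ be the first $i\in\{j,\dots,n-1\}$ such that $\omega_i(x)\vee\omega_i(x')\le\rho_i$, with $N=n$ if there is none. Set $\Delta_n:=|x_n-x_n'|$ and, for $j\le i<n$,
\[
\Delta_i:=\Phi_{i+1,n}\bigl((x_i\vee x_i')+\rho_i\bigr)-\Phi_{i+1,n}\bigl((x_i\wedge x_i')-\rho_i\bigr)\ge0.
\]
By comparison,
\[
|x_n-x_n'|\le\Delta_N\le\sum_{i=j}^n\mathbf 1_{\{N\ge i\}}\Delta_i.
\]
The map $\Phi_{i+1,n}$ is independent of $\F_i$, and $\E[\Phi_{i+1,n}(y)]-y$ does not depend on $y$. Therefore $\E[\Delta_i\,|\,\F_i]\le|x_i-x_i'|+2\rho_i$ for $j\le i\le n$. Since $\{N\ge i\}\in\F_i$, the norm in the statement is at most
\[
\sum_{i=j}^n\P(N\ge i)^{1/(2p)}\bigl(\|x_i-x_i'\|_{2p}+2\rho_i\bigr).
\]
By Lemma \ref{lem:adm}, $\|x_i-x_i'\|_{2p}\le\|x_j-x_j'\|_{2p}+C_p\rho_i$ and $\P(N\ge i)\le C\exp(-c(i-j)^\gamma)$. The bound follows by summation.
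\end{proof}

\subsection{Diffusive fluctuations}

\begin{lemma}\label{lem:conc}
Let $x$ start from $(0,0)$ with force $g+\delta$, where $|\delta|\le3$. Then $\|x_n-\E[x_n]\|_p\le C_p\sqrt n$ for all integers $n\ge1$ and all $p\ge2$.
\end{lemma}

\begin{proof}
For $0\le i<n$, let $x'$ start from $(i+1,x_i)$ with the same force. It is admissible, and $\E[x_n'\,|\,\F_i]=x_i+m_i$ with $m_i$ deterministic. Since $|x_{i+1}-x_{i+1}'|\le\omega_i(x)$, Lemmas \ref{lem:adm} and \ref{lem:gap} give
\[
\E[x_n\,|\,\F_i]=x_i+m_i+R_i,\qquad\|R_i\|_p\le C_p.
\]
This also holds for $i=n$, with $m_n=R_n=0$. The increments of the martingale $\E[x_n\,|\,\F_i]$ are thus $U_i-\E[U_i\,|\,\F_i]$, where $U_i:=x_{i+1}-x_i+R_{i+1}$. They are bounded in $L^p$, and so is $\E[x_n\,|\,\F_0]-\E[x_n]=R_0-\E[R_0]$. Burkholder's inequality concludes.
\end{proof}

\section{Response to a Small Force}\label{se:response}

\subsection{Choice of the constants}\label{se:constants}
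We now fix the remaining constants, in the following order.
\begin{enumerate}
\item Let $m$ be a bound for $\|\omega_i(x)\|_4$ over admissible trajectories. Let $C_*\ge1$ bound the right-hand side in Lemma \ref{lem:gap} for $p=2$ when $\|x_j-x_j'\|_4\le1+6m$. Set $\varepsilon_0:=1/(16C_*^2)$.
\item By Lemma \ref{lem:adm}, choose $h\ge4$ such that $\P(\omega_i(x)>h-3)\le\varepsilon_0$ for admissible trajectories.
\item By Lemma \ref{lem:base}, choose $K_1\ge1$ such that $(H_0)$ holds.
\item By Lemma \ref{lem:gauss}$(a)$, choose $\Lambda\ge1$ such that $g\ge K_1-\Lambda$ on $Q_h$ with probability at least $1-\varepsilon_0$.
\item By Lemma \ref{lem:gauss}$(b)$, choose a shift $\eta$ of the white noise, supported in the time interval $[0,2]$, which leaves the fine medium unchanged and adds to $g$ a compactly supported function $\varphi$ with
\[
\varphi=0\text{ for }t\notin[0,3],\qquad\varphi\ge-1\text{ everywhere},\qquad\varphi\ge\Lambda\text{ on }(1,0)+Q_h.
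\]
\end{enumerate}

\subsection{The lower bound}
Here is the main estimate of the paper.

\begin{proposition}\label{prop:response}
Assume $(H_k)$. For every $\varepsilon>0$ there are $c,C>0$ such that, for all $\delta\in(0,1]$ and all integers $n\ge0$, the trajectory from $(0,0)$ with force $g+\delta$ satisfies
\[
\E[x_n]\ge c\,\delta^{1+\varepsilon}n-C.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:adm}, it suffices to treat $n=3J$.

\step{First} We change the sign of the force one block at a time. For $0\le j\le J$, let $x^{(j)}$ start from $(0,0)$, with force $g+\delta$ until time $3j$ and $g-\delta$ afterwards. By mirror symmetry, $\E[x_n^{(0)}]=-\E[x_n^{(J)}]$. It is therefore enough to prove that, for $0\le j<J$,
\begin{equation}\label{eq:block}
\E\bigl[x_n^{(j+1)}-x_n^{(j)}\bigr]\ge c\,\delta^{1+\varepsilon}.
\end{equation}

Fix $j$. Let $s:=3j$ and $y:=x_s^{(j)}=x_s^{(j+1)}$, which is $\F_s$-measurable. Let $\varphi^y(t,x):=\varphi(t-s,x-y)$. For $b\in\R$ and $|d|\le\delta$, denote by $Z(b,d)$ the position at time $n$ of the trajectory from $(s,y)$ with force
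\[
g+b\varphi^y+d\ \text{ on }[s,s+3],\qquad g-\delta\ \text{ on }[s+3,n].
\]
Thus $Z(0,\delta)=x_n^{(j+1)}$ and $Z(0,-\delta)=x_n^{(j)}$.

The translate $\eta^y$ of $\eta$ by $(s,y)$ is $\F_s$-measurable and is supported after time $s$. The Cameron--Martin formula, applied conditionally on $\F_s$, gives
\begin{equation}\label{eq:CM}
\E[Z(b,d)]=\E[Z(0,d)D_b],\qquad D_b:=\exp\Bigl(b\,\xi(\eta^y)-\tfrac12b^2\|\eta\|_2^2\Bigr).
\end{equation}
The density $D_b$ is $\F_{s+3}$-measurable, and each of its moments is bounded for $|b|\le2$. The same formula shows that $Z(b,d)$ is integrable, locally uniformly in $b$.

\step{Second} We show that a shift of order one has an effect of order one. Let $\Phi$ be the flow with force $g-\delta$ and let $\mu:=\E[y]+\E[\Phi_{s+3,n}(0)]$. We claim that
\begin{equation}\label{eq:bump}
\E[Z(b,0)]\ge\mu+\tfrac12\quad\text{for }b\in[1,2],\qquad\E[Z(b,0)]\le\mu-\tfrac12\quad\text{for }b\in[-2,-1].
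\end{equation}
Let $b\in[1,2]$, so that $b\varphi^y\ge-2$. Let $x^-$ be the admissible trajectory that coincides with $x^{(j)}$ until time $s$, has force $g-2$ on $[s,s+3]$, and has force $g-\delta$ afterwards. Let $\mathcal A\in\F_{s+3}$ be the intersection of the following four events:
\begin{enumerate}
\item[(a)] $\omega_s(x^-)\le h-2$;
\item[(b)] the translate of $\G_k(K_1,h)$ by $(s+1,y)$ occurs;
\item[(c)] $g\ge K_1-\Lambda$ on $(s+1,y)+Q_h$;
\item[(d)] the trajectory from $(s+2,y+h-2)$ with force $g-2$ has $\omega_{s+2}\le h-3$.
\end{enumerate}
Each of them fails with probability at most $\varepsilon_0$. For (a) and (d), this is because the trajectories are admissible. For (b) and (c), it is because the environment after time $s+1$ is independent of $y$.

On $\mathcal A$, the trajectory defining $Z(b,0)$ is at least $y-h+2$ at time $s+1$, by (a). By (b), (c) and Lemma \ref{lem:push}$(b)$, it exceeds $y+h-2$ at time $s+2$. By (d), it is at least $y+1$ at time $s+3$.

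Let $x'$ be the admissible trajectory from $(s+3,y+1)$ with force $g-\delta$. We have shown that $Z(b,0)\ge x_n'$ on $\mathcal A$. Since $Z(b,0)\ge x_n^-$ in any case,
\[
Z(b,0)\ge x_n'-\mathbf 1_{\mathcal A^c}|x_n'-x_n^-|.
\]
Now $\E[x_n']=\mu+1$ and $\|x_{s+3}'-x_{s+3}^-\|_4\le1+3m$. Conditioning on $\F_{s+3}$ and using Lemma \ref{lem:gap}, we get
\[
\E[Z(b,0)]\ge\mu+1-C_*\sqrt{4\varepsilon_0}=\mu+\tfrac12.
\]
For $b\in[-2,-1]$, the same argument applies with the mirror images of (a)--(d), and with an upper trajectory of force $g+2$ on $[s,s+3]$. This proves \eqref{eq:bump}.

\step{Third} We now compare the small force with a small change in $b$. Let $\theta:=\delta/(2\|\varphi\|_\infty)\le\frac12$. By comparison,
\[
Z(b+\theta,0)\le Z(b,\delta),\qquad Z(b-\theta,0)\ge Z(b,-\delta).
\]
Subtracting and integrating over $b\in[-\frac32,\frac32]$, we obtain from \eqref{eq:bump}
\begin{equation}\label{eq:integral}
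\int_{-3/2}^{3/2}\E\bigl[Z(b,\delta)-Z(b,-\delta)\bigr]\ud b\ \ge\ \biggl(\int_{3/2-\theta}^{3/2+\theta}-\int_{-3/2-\theta}^{-3/2+\theta}\biggr)\E[Z(b,0)]\ud b\ \ge\ 2\theta.
\end{equation}
Let $\Gamma:=\E[x_n^{(j+1)}-x_n^{(j)}\,|\,\F_{s+3}]$. It is nonnegative by comparison, and $\|\Gamma\|_2\le C_*$ by Lemma \ref{lem:gap}. By \eqref{eq:CM}, the first integrand in \eqref{eq:integral} equals $\E[\Gamma D_b]$. By H\"older's inequality,
\[
\E[\Gamma D_b]\le\E[\Gamma]^{\frac1{1+\varepsilon}}\,\E\bigl[\Gamma D_b^{(1+\varepsilon)/\varepsilon}\bigr]^{\frac\varepsilon{1+\varepsilon}}\le C_\varepsilon\,\E[\Gamma]^{\frac1{1+\varepsilon}}.
\]
Hence $\E[\Gamma]\ge c\,\theta^{1+\varepsilon}$, which is \eqref{eq:block}.
\end{proof}

\section{From One Scale to the Next}\label{se:induction}

\begin{proof}[Proof of Proposition \ref{prop:induction}]
Property $(H_0)$ holds by our choice of constants. Assume $(H_k)$. Since $\alpha>0$ and $z>2-\alpha$, we can fix $\varepsilon>0$ such that
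\begin{equation}\label{eq:eps}
(1-\alpha)(1+\varepsilon)<z-1,\qquad(1-\alpha)(1+\varepsilon)+2\varepsilon<1.
\end{equation}
We work in the units of level $k$. Let $\delta:=M^{\alpha-1}$ and let $v:=c\,\delta^{1+\varepsilon}$ be the speed given by Proposition \ref{prop:response}, with $c\le1$. Let $\Phi$ be the flow with force $g+\delta$, and let $L:=(h+2)M$.

\step{First} Consider the event $\mathcal E$ that, for all integers $i,n\ge0$ and $j$ with $i+n\le M^z$ and $|j|\le L+1$, the interval $[j-1-\lceil M^\varepsilon\rceil,j-1]$ contains a left wall for $g$ in slot $i$, and
\[
\Phi_{i,i+n}(j)\ge j+vn-M^\varepsilon(1+\sqrt n).
\]
There are at most $CM^{2z+1}$ conditions. By Lemma \ref{lem:walls}, Proposition \ref{prop:response} and Lemma \ref{lem:conc}, each fails with probability at most $C_pM^{-\varepsilon p}$ for $M$ large, whatever $p$ is. Thus $\P(\mathcal E)\ge1-\varepsilon_0$ for $M$ large, uniformly in $k$.

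\step{Second} Suppose that $\mathcal E$ occurs, and let $K\ge1$. Let $x$ have force $g+K\delta$ and stay in $[-L,L]$ during $[s,t]\subset[0,M^z]$. Because of the walls, $x$ decreases by at most $CM^\varepsilon$ within a slot.

If $[s,t]$ contains an integer, let $i:=\lceil s\rceil$, $n:=\lfloor t\rfloor-i$ and $j:=\lfloor x_i\rfloor$. By comparison, $x_{i+n}\ge\Phi_{i,i+n}(j)$, so that
\[
x_t-x_s\ge vn-M^\varepsilon\sqrt n-CM^\varepsilon.
\]
Using $n\ge t-s-2$ and $M^\varepsilon\sqrt n\le vn/2+M^{2\varepsilon}/(2v)$, we deduce
\[
x_t-x_s\ge\frac v2(t-s)-\frac{CM^{2\varepsilon}}v.
\]
This also holds if $[s,t]$ contains no integer. By \eqref{eq:eps}, for $M$ large we have $v/2\ge4hM^{1-z}$ and $CM^{2\varepsilon}/v\le M$. Hence
\[
\frac{x_t-x_s}M\ge4h\,\frac{t-s}{M^z}-1,
\]
which is \eqref{eq:G} in the units of level $k+1$.

We have shown that $\mathcal E\subset\G_{k+1}(K,h)\subset\G_{k+1}(K,1)$ for every $K\ge1$. As $\varepsilon_0<\frac12$, property $(H_{k+1})$ follows. The required size of $M$ does not depend on $k$.
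\end{proof}

\begin{remark}\label{rem:gap}
The step function $\tau$ is used in one essential way. No component has a lifetime strictly between $1$ and $M^z$ in the units of level $k$, so Lemma \ref{lem:conc} and Proposition \ref{prop:response} can be applied over $M^z$ slots with a memory of one slot. For $\tau(r)=r^z$, the intermediate components are neither fast nor small compared with $\delta$, and we cannot control them.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{se:proof}

From now on, $M$ is large enough for $(H_k)$ to hold at all levels.

\subsection{Displacement without force}
Let $F=0$ and $t\ge1$. Choose $k\ge0$ with $M^{z(k-1)}<t\le M^{zk}$. At level $k$, the solution is a trajectory $x$ with force $g_{1,\infty}$, and
\[
\sup_{s\le t}|X_s|\le M^k\omega_0(x)\le Mt^{1/z}\omega_0(x).
\]
Lemma \ref{lem:walls} and \eqref{eq:osc} give the upper bound in $(i)$.

For the lower bound, fix $A\ge1$. At any level, let $x'$ start from $(0,0)$ with force $g+1$. By Proposition \ref{prop:response} and Lemmas \ref{lem:adm} and \ref{lem:conc}, there are $c,C,n_0>0$, independent of the level, such that for every real $n\ge n_0$,
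\[
\P\Bigl(x_n'\ge cn,\ \sup_{s\le n}|x_s'|\le Cn\Bigr)\ge\tfrac12.
\]
Since $z>1$, we may enlarge $n_0$ so that $cn\ge An^{1/z}$ for $n\ge n_0$.

Let $n_1:=n_0M^z$. Given $t\ge n_0$, choose $k$ such that $n:=tM^{-zk}\in[n_0,n_1)$. The event
\[
\bigl\{g_{M,\infty}\ge1\text{ on }[0,n_1]\times[-Cn_1-1,Cn_1+1]\bigr\}
\]
is independent of $x'$, and its probability $p$ does not depend on $k$. We have $p>0$ by Lemma \ref{lem:gauss}$(b)$, because $g_{M,\infty}$ is a rescaled copy of $u_{1,\infty}$. On the intersection of the two events, comparison gives $X_t\ge M^kx_n'\ge At^{1/z}$. Hence $\P(X_t\ge At^{1/z})\ge p/2$ for all $t\ge n_0$, which completes the proof of $(i)$.

\subsection{Speed under a small force}\label{se:force}
Fix a level $k$. Proposition \ref{prop:response} controls the speed when the components coarser than $g$ are removed. We put them back one at a time.

For $0\le l\le\infty$, let $G_l:=g_{1,M^{l+1}}$. Let $m_l(t,d)$ be the mean position at time $t$ of the trajectory from $(0,0)$ with force $G_l+d$. For finite $l$, set
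\[
N_l:=\lceil M^{2z}\rceil^{l+1},\qquad\kappa:=\frac{1-\alpha}{6z}<\frac16,\qquad\sigma_l:=N_l^{-\kappa},\qquad v_l(d):=\frac{m_l(N_l,d)}{N_l}.
\]

\begin{lemma}\label{lem:sprinkle}
If $M$ is large enough, then, for all $k,l\ge0$ and $|d|\le2$,
\[
v_l(d-\sigma_l)-\sigma_l\le\frac{m_{l'}(t,d)}t\le v_l(d+\sigma_l)+\sigma_l
\]
in each of the two cases: $l'=l+1$ and $t=N_{l+1}$; or $l'=\infty$ and $N_l^2\le t\le N_{l+1}^2$.
\end{lemma}

\begin{proof}
Write $N=N_l$, $\sigma=\sigma_l$ and $\rho=N^{1/6}$. In both cases, $N\le t\le N^4$. Constants do not depend on $k$, $l$ or $M$.

Let $x$ start from $(0,0)$ with a force within $3$ of $G_l$ or of $G_{l'}$. By \eqref{eq:crude}, $\|\sup_{s\le t}|x_s|\|_2\le CN^8$, and
\begin{equation}\label{eq:good}
\max_{i\le t}\omega_i(x)\le\rho
\end{equation}
holds outside an event of probability at most $C_pN^{-p}$, for every $p$. By the Cauchy--Schwarz inequality, exceptional events of this size change the expectations below by at most $1$ when $M$ is large.

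\step{First} We remove the coarse components. Since $N\le M^{3z(l+1)}$, we have $\sigma M^{(1-\alpha)(l+1)}\ge N^\kappa$. By Lemma \ref{lem:gauss}$(a)$, $|G_{l'}-G_l|\le\sigma$ on $[0,t]\times[-N^5,N^5]$, except with probability $CN^9\exp(-cN^{2\kappa})$. Under \eqref{eq:good}, the trajectory with force $G_{l'}+d$ stays in $(-N^5,N^5)$ until time $t$. By comparison,
\begin{equation}\label{eq:s1}
m_l(t,d-\sigma)-1\le m_{l'}(t,d)\le m_l(t,d+\sigma)+1.
\end{equation}

\step{Second} We reduce the time to $N$. Let $|d'|\le3$. Let $\Phi$ be the flow with force $G_l+d'$, and let $x$ be its trajectory from $(0,0)$. Set $\theta:=M^{zl}\le\sqrt N$ and $\rho':=(\theta+1)\rho\le2N^{2/3}$. Let $s$ be a multiple of $N$ with $s+N\le t$. Under \eqref{eq:good},
\[
\Phi_{s+\theta,s+N}(x_s-\rho')\le x_{s+N}\le\Phi_{s+\theta,s+N}(x_s+\rho').
\]
By \eqref{eq:indep}, the map $\Phi_{s+\theta,s+N}$ is independent of $x_s$. Taking expectations,
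\[
\bigl|\E[x_{s+N}-x_s]-m_l(N-\theta,d')\bigr|\le\rho'+1.
\]
Comparing with the case $s=0$, we see that the mean displacement over each block is within $CN^{2/3}$ of $m_l(N,d')$.

An incomplete last block occurs only if $t\ge N^2$. Its mean displacement is at most $CN\rho$ in absolute value, and so is $m_l(N,d')$. Summing over blocks,
\[
\Bigl|\frac{m_l(t,d')}t-v_l(d')\Bigr|\le CN^{-1/3}.
\]
We apply this with $d'=d\pm\sigma$ in \eqref{eq:s1}. Since $\kappa<\frac13$, the total error is at most $\sigma$ for $M$ large.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Let $S:=\sum_{l\ge0}\sigma_l$. It tends to $0$ as $M\to\infty$, so we may assume $S\le\frac12$. For $t\ge N_0^2$, apply the second case of Lemma \ref{lem:sprinkle} once, and then the first case repeatedly. As $v_0$ is nondecreasing,
\[
v_0(\tfrac12)-S\le\frac{m_\infty(t,1)}t\le v_0(\tfrac32)+S.
\]
Recall that $G_0=g$. Proposition \ref{prop:response} gives $v_0(\frac12)\ge c-C/N_0$, and Lemma \ref{lem:adm} gives $v_0(\frac32)\le C$, with constants independent of $M$ and $k$. For $M$ large, we thus have $c't\le m_\infty(t,1)\le C't$ for all $t\ge N_0^2$.

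In the original units, this says that the solution of \eqref{eq:sde} with $F=a_k$ satisfies
\[
c'M^{(1-z)k}\,t\le\E[X_t]\le C'M^{(1-z)k}\,t\qquad\text{for }t\ge N_0^2M^{zk}.
\]
Here $M^{(1-z)k}=(a_k/\lambda)^\beta$ and $M^{zk}=(a_k/\lambda)^{-z/(1-\alpha)}$. Every $F\in(0,\lambda]$ lies in some interval $(a_{k+1},a_k]$, and $\E[X_t]$ is nondecreasing in $F$ by comparison. This proves $(ii)$.
\end{proof}

\section*{Appendix}

\begin{lemma}\label{lem:gauss}
$(a)$ There are $c,C>0$, depending only on $\alpha$, $\chi$ and $\Psi$, such that, for every unit square $Q$, all $1\le R\le R'\le\infty$ and all $A>0$,
\[
\P\Bigl(\sup_Q|u_{R,R'}|>A\Bigr)\le C\exp\bigl(-cA^2R^{2(1-\alpha)}\bigr).
\]

$(b)$ Let $T\ge2$ and $L,\Lambda\ge1$. There is a square integrable function $\eta$, independent of $M$ and supported in $[0,T]\times\R\times[1,2)$, such that replacing $\xi$ by $\xi+\eta$ adds to $u_{1,2}$ a smooth compactly supported function $\varphi$ with
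\[
\varphi=0\text{ for }t\notin[0,T+1],\qquad\varphi\ge-1\text{ everywhere},\qquad\varphi\ge\Lambda\text{ on }[1,T]\times[-L,L].
\]
Moreover, for every compact set $Q$ and every $A$, the events $\{u_{1,2}\ge A\text{ on }Q\}$ and $\{u_{1,\infty}\ge A\text{ on }Q\}$ have positive probability. The first probability does not depend on $M$.
\end{lemma}

\begin{proof}
$(a)$ Since $r\ge1$ and $\tau(r)\ge1$, the field $u_{R,R'}$ and its derivatives of order at most $2$ have variance at most $C\int_R^\infty r^{2\alpha-3}\ud r\le CR^{-2(1-\alpha)}$. The claim follows from the embedding of $H^2(Q)$ into $L^\infty(Q)$ and Gaussian concentration in $H^2(Q)$.

$(b)$ Take $\eta(s,y,r)=\mathbf 1_{[0,T]}(s)\,\zeta(y)\,\mathbf 1_{[1,2)}(r)$, with $\zeta$ smooth and compactly supported. As $\tau=1$ on $[1,2)$, an integration by parts in \eqref{eq:u} gives
\[
\varphi(t,x)=\int_0^T\chi(t-s)\ud s\int_1^2r^{\alpha-3/2}\int_\R\Psi\Bigl(\frac{x-y}r\Bigr)\zeta'(y)\ud y\ud r=c_0\,\varphi_1(t)\,(\pi*\zeta')(x).
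\]
Here $c_0>0$ and $\pi$ is a probability density supported in $[-1,1]$. The function $\varphi_1$ takes values in $[0,1]$, equals $1$ on $[1,T]$ and vanishes outside $[0,T+1]$. It suffices to choose $\zeta$ with $c_0\zeta'\ge\Lambda$ on $[-L-1,L+1]$ and $c_0\zeta'\ge-1$ everywhere.

For the last assertion, we may assume by stationarity that $Q\subset[1,T]\times[-L,L]$. If $\Lambda$ is large, then $u_{1,2}+\varphi\ge A$ on $Q$ with positive probability, and likewise for $u_{1,\infty}$. We conclude because the laws of $\xi$ and $\xi+\eta$ are equivalent. Finally, the law of $u_{1,2}$ does not involve $M$.
\end{proof}

\end{document}
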